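\documentclass[10pt,a4paper,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\zbar}{{\bar{z}}}
\newcommand{\wbar}{{\bar{w}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On reduced Beltrami equations and \\ holomorphic approximation in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\frenchspacing

\begin{abstract}\noindent
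We give a short proof of J\"a\"askel\"ainen's theorem, conjectured by Astala, Iwaniec, and Martin, that a solution $f$ of a reduced Beltrami equation is affine or has $\Im f_z \neq 0$ almost everywhere. The proof rests on Plancherel's theorem, the mean value property, and the classical fact that nonconstant quasiregular mappings vanish to finite order. It needs no reverse H\"older inequality, higher integrability, or multiplicity bound.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: Primary 30C62; Secondary 35B60.}}

\section{Introduction}

Let $\Omega\subset\C$ be a domain and let $f\in W^{1,2}_{\loc}(\Omega)$ satisfy the {\em reduced Beltrami equation}
\begin{equation}\label{rdc}
 \frac{\D f}{\D \zbar} = \lambda(z)\Im\biggl(\frac{\D f}{\D z}\biggr), \qquad |\lambda(z)|\leq k<1,
\end{equation}
almost everywhere. Then $|f_\zbar|\leq k|f_z|$, which means that $f$ is $K$-quasiregular for $K=\frac{1+k}{1-k}$. The mappings $az+b$ with $a\in\R$ solve \eqref{rdc} for every $\lambda$, and they can be subtracted from $f$ without changing the equation. Much of the interest in \eqref{rdc} comes from the general linear system
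\begin{equation}\label{gen}
 \frac{\D f}{\D \zbar} = \mu(z)\frac{\D f}{\D z}+\nu(z)\overline{\frac{\D f}{\D z}\,}, \qquad |\mu(z)|+|\nu(z)|\leq k<1,
\end{equation}
which takes the reduced form when one of its solutions is used as a coordinate; see Chapter 6 in \cite{AIM}.

The purpose of this paper is to give a simpler proof of the following theorem of J. J\"a\"askel\"ainen, Theorem 1.1 in \cite{J}, which settled Conjecture 6.3.1 in \cite{AIM}.

\begin{thm}\label{main}
Let $f\in W^{1,2}_{\loc}(\Omega)$ satisfy \eqref{rdc}. If the set
$$
E:=\{z\in\Omega : \Im f_z(z)=0\}
$$
has positive measure, then $f(z)=az+b$ for some $a\in\R$ and $b\in\C$. In particular, $\Im f_z\neq0$ almost everywhere unless $f_z$ is constant.
\end{thm}

For homeomorphisms of the plane the theorem goes back to F. Giannetti, T. Iwaniec, L. Kovalev, G. Moscariello, and C. Sbordone \cite{GIKMS} when $k<\frac12$, and to G. Alessandrini and V. Nesi \cite{AN} for all $k<1$; see also \cite{AJ}. In that case $\Im f_z$ has a fixed sign. The proof of the general case in \cite{J} passes to the adjoint of a non-divergence operator. From the Alexandrov--Bakelman--Pucci principle and interior $W^{2,p}$ estimates it derives a weak reverse H\"older inequality, hence zeros of infinite order, and then it expands $f$ at such a zero.

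The simplest earlier proof known to us is due to G. De Philippis, A. Guerra, and R. Tione \cite{DGT}. They combine Korn's inequality with Martio's reverse H\"older inequality, Gehring's lemma, and the doubling property of the mappings $f-az$, and finish by unique continuation for reverse H\"older weights. The constants depend on the multiplicity of $f-az$, where $a$ varies with the disk, so these multiplicities have to be controlled too. Their method covers many nonlinear differential inclusions and gives quantitative bounds, which we do not attempt.

We replace the reverse H\"older inequalities of both proofs by one observation. On any disk $B_r$, the function $\omega=\Im f_z$ differs from a harmonic function by at most $k\|\omega\|_{L^2(B_r)}$ in $L^2(B_r)$. A harmonic function cannot concentrate on a small set away from the boundary. So, for disks centered at a density point of $E$,
\begin{equation}\label{idea}
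\|\omega\|_{L^2(B_{\theta r})}\leq\bigl(k+o(1)\bigr)\|\omega\|_{L^2(B_r)} \qquad\text{as $r\to0$}
\end{equation}
for each fixed $0<\theta<1$. The factor $k$ need not be small. However, it stays the same as $\theta$ approaches $1$, and this already forces a zero of infinite order.

As far as we know, this way of producing the zero is new. The other ideas are borrowed. The plan of finding a zero of infinite order and excluding it by the Sto\"ilow factorization is that of \cite{J}, which builds on \cite{BI}. The use of a Korn-type estimate to select a real slope on each disk comes from \cite{DGT}; the case we need, \eqref{korn} below, follows here from the classical $L^2$ bound for conjugate harmonic functions. Playing the $L^2$ isometry of the Beurling transform against $k<1$ is a standard device for Beltrami equations, and comparison with a harmonic function followed by dyadic summation is familiar from Campanato's regularity theory. Quasiconformal theory enters the proof of Theorem \ref{main} only through Lemma \ref{finite}, a classical statement about a single quasiregular mapping.

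\medskip

For completeness we also deduce the {\em Wronsky-type theorem}, Theorem 1.2 in \cite{J}. Linear independence is to be understood modulo constants.

\begin{thm}\label{wronsky}
Let $\Phi,\Psi\in W^{1,2}_{\loc}(\Omega)$ solve the same equation \eqref{gen}, and assume that no nontrivial real linear combination of them is constant. Then
$$
\cJ(\Phi,\Psi):=\Im\bigl(\Phi_z\overline{\Psi_z}\,\bigr)\neq0\qquad\text{almost everywhere in $\Omega$.}
$$
\end{thm}

Such a pair therefore determines $\mu$ and $\nu$ almost everywhere, since it gives two linear equations for them with determinant $2i\cJ(\Phi,\Psi)$. This is how \cite{J} obtains the uniqueness of the equation associated with a linear family of quasiregular mappings.

\section{Holomorphic approximation}

In Sections 2--4, $f$ is a solution of \eqref{rdc} and $\omega:=\Im f_z$. Given $z_0\in\Omega$, we write
$$
B_r=\{z:|z-z_0|<r\},\qquad \|\cdot\|_r=\|\cdot\|_{L^2(B_r)},
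$$
where the norm is taken with respect to area measure $m$, without averaging. We fix $R>0$ with $\overline{B_R}\subset\Omega$.

\begin{lem}\label{approx}
For each $0<r\leq R$ there are a holomorphic function $h\in L^2(B_r)$ and a real number $a(r)$ such that
\begin{gather}
\|\omega-\Im h\|_r\leq k\|\omega\|_r, \qquad \|\Im h\|_r\leq2\|\omega\|_r, \label{harm}\\
\|f_z-a(r)\|_r\leq4\|\omega\|_r. \label{korn}
\end{gather}
\end{lem}

\begin{proof}
Let $\cS$ be the Beurling transform, that is, the Fourier multiplier with symbol $\bar\xi/\xi$. It is an isometry of $L^2(\C)$ by Plancherel's theorem, and $\D_\zbar\cS\psi=\D_z\psi$ as distributions for all $\psi\in L^2(\C)$. Put
$$
\psi=\chi_{B_r}f_\zbar,\qquad h=f_z-\cS\psi.
$$
In $B_r$ we have $\D_\zbar h=\D_z(f_\zbar-\psi)=0$, so $h$ is holomorphic there by Weyl's lemma. By \eqref{rdc},
$$
\|f_z-h\|_r\leq\|\cS\psi\|_{L^2(\C)}=\|f_\zbar\|_r\leq k\|\omega\|_r.
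$$
Taking imaginary parts gives the first inequality in \eqref{harm}, and the second follows from the first.

Let $a(r)=\Re h(z_0)$. The mean value property of the integrable holomorphic function $(h-a(r))^2$ gives
$$
\|\Re h-a(r)\|_r^2-\|\Im h\|_r^2=\Re\int_{B_r}\bigl(h-a(r)\bigr)^2dm=-\pi r^2\bigl(\Im h(z_0)\bigr)^2\leq0.
$$
Thus $\|h-a(r)\|_r\leq\sqrt2\,\|\Im h\|_r$, and $\|f_z-a(r)\|_r\leq(k+2\sqrt2)\|\omega\|_r\leq 4\|\omega\|_r$.
\end{proof}

\section{Order of zeros}

The next lemma contains the estimate \eqref{idea} and is the main step of the proof.

\begin{lem}\label{infinite}
If $z_0$ is a density point of $E$, then $\|\omega\|_r=\cO(r^N)$ as $r\to0$, for every positive integer $N$.
\end{lem}

\begin{proof}
Given $N$, choose $\theta\in(0,1)$ so close to $1$ that $\theta^N>k$. Let $0<r\leq R$ and take $h$ from Lemma \ref{approx}. The mean value property on disks of radius $(1-\theta)r$, the Cauchy--Schwarz inequality, and \eqref{harm} give
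$$
\sup_{B_{\theta r}}|\Im h|\leq\frac{2\|\omega\|_r}{(1-\theta)\,|B_r|^{1/2}}.
$$
Since $\omega$ vanishes on $E$,
\begin{align*}
\|\omega\|_{\theta r}=\|\omega\|_{L^2(B_{\theta r}\setminus E)}
&\leq\|\omega-\Im h\|_r+|B_r\setminus E|^{1/2}\sup_{B_{\theta r}}|\Im h|\\
&\leq\biggl(k+\frac{2}{1-\theta}\,\frac{|B_r\setminus E|^{1/2}}{|B_r|^{1/2}}\biggr)\|\omega\|_r.
\end{align*}
The factor in parentheses tends to $k$ as $r\to0$. Hence there is $r_0\in(0,R]$ such that $\|\omega\|_{\theta r}\leq\theta^N\|\omega\|_r$ for all $0<r\leq r_0$. For such an $r$, pick the integer $j\geq0$ with $\theta^{j+1}r_0<r\leq\theta^jr_0$. Then
\[
\|\omega\|_r\leq\|\omega\|_{\theta^jr_0}\leq\theta^{jN}\|\omega\|_{r_0}\leq\Bigl(\frac{r}{\theta r_0}\Bigr)^N\|\omega\|_{r_0}.\qedhere
\]
\end{proof}

In contrast, the derivative of a nonconstant quasiregular mapping vanishes only to finite order. We recall how this follows from two textbook facts.
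\begin{enumerate}
\item[(Q1)] {\em Sto\"ilow factorization.} A $K$-quasiregular mapping of $\Omega$ can be written as $H\circ G$, where $G:\C\to\C$ is a $K$-quasiconformal homeomorphism and $H$ is holomorphic in $G(\Omega)$. See Chapter 5 in \cite{AIM}.
\item[(Q2)] If $G$ is $K$-quasiconformal, then $G^{-1}$ is locally H\"older continuous with exponent $1/K$, and $\int_A\varphi(G(z))J(z,G)\,dm=\int_{G(A)}\varphi\,dm$ for Borel sets $A$ and Borel functions $\varphi\geq0$. Here $J(z,G)=|G_z|^2-|G_\zbar|^2$. See Chapter 3 in \cite{AIM}.
\end{enumerate}

\begin{lem}\label{finite}
Let $g$ be a nonconstant $K$-quasiregular mapping of $\Omega$ and let $z_0\in\Omega$. Then there are $c,\gamma>0$ such that $\|g_z\|_r\geq c\,r^\gamma$ for all small $r>0$.
\end{lem}

\begin{proof}
Write $g=H\circ G$ as in (Q1), with $G(z_0)=0$. As $H$ is nonconstant in the domain $G(\Omega)$, we have $|H'(w)|\geq c_1|w|^{n-1}$ near $0$ for some $n\geq1$ and $c_1>0$. By (Q2), there is $c_2>0$ such that $G(B_r)$ contains the disk $\{|w|<c_2r^K\}$ for small $r$. Therefore, with some $c_3>0$,
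\[
\|g_z\|_r^2\geq\int_{B_r}|H'(G(z))|^2J(z,G)\,dm=\int_{G(B_r)}|H'|^2\,dm\geq c_3\,r^{2nK}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|E|>0$, Lebesgue's theorem provides a density point $z_0\in\Omega$ of $E$.

\medskip

\noindent{\em A. \; The limiting slope}\nopagebreak

\smallskip

\noindent Let $r_j=2^{-j}R$ and let $a_j=a(r_j)$ be the real numbers from Lemma \ref{approx}. For every $N\geq2$, \eqref{korn} and Lemma \ref{infinite} give
$$
\sqrt\pi\,r_{j+1}|a_j-a_{j+1}|\leq\|f_z-a_j\|_{r_j}+\|f_z-a_{j+1}\|_{r_{j+1}}\leq8\|\omega\|_{r_j}=\cO(r_j^N).
$$
Summing a geometric series, we see that $a_j$ converges to some $a\in\R$ and that $|a_j-a|=\cO(r_j^{N-1})$. The sequence does not depend on $N$, so neither does $a$. Thus, for every $N$,
\begin{equation}\label{flat}
\|f_z-a\|_{r_j}\leq4\|\omega\|_{r_j}+\sqrt\pi\,r_j|a_j-a|=\cO(r_j^N)\qquad\text{as $j\to\infty$.}
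\end{equation}

\medskip

\noindent{\em B. \; Subtracting the slope}\nopagebreak

\smallskip

\noindent Put $g(z)=f(z)-az$. Because $a$ is real,
$$
|g_\zbar|=|f_\zbar|\leq k|\Im f_z|=k|\Im g_z|\leq k|g_z|,
$$
so $g$ is quasiregular in $\Omega$. By \eqref{flat} and Lemma \ref{finite}, $g$ is a constant $b$. Hence $f(z)=az+b$.
\end{proof}

\begin{rem}
Positive measure was used only to find one density point, and that point was used only through Lemma \ref{infinite}. So the same conclusion holds as soon as $\Im f_z$ vanishes to infinite order in the $L^2$ sense at a single point of $\Omega$. This strong unique continuation property is also obtained in \cite{DGT}.
\end{rem}

\section{General linear systems. Proof of Theorem \ref{wronsky}}

The reduction to Theorem \ref{main} is the change of coordinate used in \cite{AJ} and \cite{J}. Besides (Q1) and (Q2) it needs the following standard facts; see Chapters 3 and 5 in \cite{AIM}. A $K$-quasiconformal mapping has a $K$-quasiconformal inverse, preserves null sets, and has positive Jacobian almost everywhere. Precomposing a $K$-quasiregular mapping with it gives a $K^2$-quasiregular mapping, and the chain rule holds almost everywhere.

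\begin{proof}[Proof of Theorem \ref{wronsky}]
Suppose that the zero set $Z$ of $\cJ(\Phi,\Psi)$ has positive measure. The mapping $\Phi$ is nonconstant, so by (Q1) it is locally injective outside a discrete set. Hence there is a disk $B\subset\Omega$ with $|Z\cap B|>0$ on which $\Phi$ is $K$-quasiconformal. Define $F=\Psi\circ(\Phi|_B)^{-1}$ in the domain $\Phi(B)$.

For real $t$ the mapping $\Psi-t\Phi$ solves \eqref{gen}, and so $F(w)-tw$ is $K^2$-quasiregular:
$$
|F_\wbar|\leq k'|F_w-t|\quad\text{almost everywhere},\qquad k'=\frac{K^2-1}{K^2+1}.
$$
Outside one null set this holds for all rational $t$, hence for all real $t$. The choice $t=\Re F_w(w)$ gives $|F_\wbar|\leq k'|\Im F_w|$. Thus $F$ solves a reduced Beltrami equation.

At almost every $z\in Z\cap B$ the differential $D\Phi(z)$ is invertible and $\Phi_z(z)\neq0$, so $\Psi_z(z)=t\,\Phi_z(z)$ for a real number $t=t(z)$. By \eqref{gen} we also have $\Psi_\zbar(z)=t\,\Phi_\zbar(z)$. The chain rule now shows that $DF(\Phi(z))$ is $t$ times the identity. Consequently $\Im F_w=0$ almost everywhere on $\Phi(Z\cap B)$, a set of positive measure.

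Theorem \ref{main} gives $F(w)=aw+b$ with $a\in\R$. Then the quasiregular mapping $\Psi-a\Phi$ is constant on $B$, and by Lemma \ref{finite} it is constant on $\Omega$. This contradicts the hypothesis.
\end{proof}

\end{document}
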